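\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{On the topology of affine ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14R25, 14J80, 57K40}
\keywords{Affine ruled surfaces, deformation equivalence, plumbing,
diagonal lattices}

\begin{abstract}
A smooth complex affine surface is \emph{affine ruled} if it is fibered
by affine lines over an affine curve. Flenner, Kaliman and Zaidenberg
classified these surfaces up to deformation. We classify them up to
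homeomorphism and up to diffeomorphism. The two classifications coincide:
a complete invariant is formed by the first Betti number and an unrooted
weighted forest with \emph{feathers}. We also prove that any smooth affine
surface which is orientation-preserving homeomorphic to an affine ruled
surface is diffeomorphic to it. As a consequence, we find the exact number
of deformation classes of affine ruled surfaces on each open 4-manifold.
\end{abstract}

\maketitle

\section{Introduction}

Friedman and Morgan \cite{FM} asked how the classifications of complex
algebraic surfaces up to deformation and up to diffeomorphism compare.
For projective surfaces it is now known that diffeomorphic surfaces need
not be deformation equivalent (see Manetti \cite{Ma}), and that
homeomorphic surfaces need not be diffeomorphic. For instance, there are
irrational surfaces homeomorphic to rational ones.

The same questions arise for affine surfaces. The first class to consider
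is that of \emph{affine ruled surfaces}: the smooth affine surfaces with a
morphism onto a smooth affine curve whose general fiber is the affine
line. Flenner, Kaliman and Zaidenberg \cite{FKZ} determined their
deformation classes. Their invariant consists of the topological type of
the base and of one rooted tree for each degenerate fiber. The vertices of
the tree are the components of the fiber which lie at infinity. Each vertex
carries a self-intersection and a number of \emph{feathers}, which record
the remaining components.

The topological side was understood in special cases. Ramanujam \cite{Ra}
proved that a smooth affine surface homeomorphic to $\C^2$ is isomorphic
to it. Fieseler \cite{Fi} distinguished the Danielewski surfaces by their
topology at infinity. This topology does not suffice in general: the
complement of a conic in $\PP^2$ and the complement of an ample section of
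square $4$ in a Hirzebruch surface have the same end. When the end is that
of a lens space, the compact 4-manifolds which occur are those classified
up to diffeomorphism by Lisca \cite{Li}.

In this paper we treat all affine ruled surfaces. We show that \emph{two of
them are homeomorphic if and only if they are diffeomorphic, if and only if
they have the same first Betti number and the same feathered trees once the
roots are forgotten} (see Theorem \ref{class}). No condition at infinity is
imposed on the homeomorphisms.

We then drop the hypothesis on one of the two surfaces. We show that
\emph{every smooth affine surface which is orientation-preserving
homeomorphic to an affine ruled surface is diffeomorphic to it}, and has
logarithmic Kodaira dimension $-\infty$ (see Theorem \ref{rigid}). Such a
surface need not be affine ruled.

Together with \cite{FKZ}, this answers the question of Friedman and Morgan
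for affine ruled surfaces. A diffeomorphism type contains finitely many
deformation classes, their number is unbounded, and Corollary \ref{count}
computes it. We do not classify the surfaces whose fibrations by affine
lines all have a projective base.

The main step is to recover the feathers from the topology. We close the
surface by a cap, obtain a diagonal lattice, and examine how its classes
of square $-1$ meet the cap. This technique is due to Lisca \cite{Li} for
fillings of lens spaces, and to N\'emethi and Popescu-Pampu \cite{NPP} for
Milnor fibers of sandwiched singularities. Related embeddings of plumbing
lattices are studied by Beke and Plamenevskaya \cite{BP}.

\subsection{Conventions and notations}

Algebraic surfaces are complex, smooth and connected. Manifolds are
oriented, and $\overline M$ is $M$ with the opposite orientation. We write
$M\cong M'$ if there is an orientation-preserving diffeomorphism between
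$M$ and $M'$. Homology has integral coefficients unless stated otherwise.
An \emph{$s$-curve} is a smooth rational complete curve of
self-intersection $s$. A \emph{1-handlebody} is a boundary connected sum of
$m\geq0$ copies of $S^1\times B^3$.

\section{Generalities}

This section collects what we need about plumbed 3-manifolds, about the
ends of affine surfaces and about singular fibers of rulings.

\subsection{Plumbed 3-manifolds}\label{plumb}

Let $T$ be a tree whose vertices are weighted by integers. We denote by
$Y_T$ the boundary of the corresponding plumbing of disc bundles over
spheres. Each vertex $v$ determines a piece of $Y_T$ fibered by oriented
circles. We call these circles the \emph{meridians} of $v$, and we write
$m_v\in H_1(Y_T)$ for their class. A meridian is framed by the neighboring
ones.

For a forest $T$ with components $T_1,\dots,T_b$ and an integer $n\geq0$,
set
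$$Y(n,T):=\#^n(S^1\times S^2)\ \#\ Y_{T_1}\ \#\cdots\#\ Y_{T_b}.$$
Let $L_T$ be the intersection lattice of $T$. If it is nondegenerate, its
dual $L_T^*$ has a rational-valued form. We write $(v^*)$ for the basis of
$L_T^*$ dual to the vertices.

A nonempty tree is called \emph{reduced} if all its vertices of valency at
most $2$ have weight at most $-2$. The first two statements below are due
to Neumann \cite[Section 4 and Theorem 3]{Ne}. The third one follows from
the invariance of the plumbing structure proved by Popescu-Pampu
\cite[Theorems 9.1 and 9.7]{PP}.

\begin{theorem}\label{neumann}
Let $T$ and $T'$ be reduced trees.
\begin{enumerate}
\item $Y_T$ is irreducible and is not $S^3$. If $Y_T\cong Y_{T'}$, then
the weighted trees $T$ and $T'$ are isomorphic.
\item If $T$ and $T'$ are negative definite and
$Y_{T'}\cong\overline{Y_T}$, then both are chains.
\item If $T$ and $T'$ are negative definite and $f:Y_{T'}\to Y_T$ is an
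orientation-preserving diffeomorphism, there is an isomorphism
$\iota:T'\to T$ such that $f_*m_v=\pm m_{\iota(v)}$ for all $v$.
\end{enumerate}
\end{theorem}

We need the last statement for connected sums.

\begin{lemma}\label{sums}
Let $T$ and $T'$ be forests of reduced negative definite trees. Let
$f:Y(n',T')\to Y(n,T)$ be an orientation-preserving diffeomorphism. Then
$n=n'$, and there is an isomorphism $\iota:T'\to T$ such that
$f_*m_v=\pm m_{\iota(v)}$ for all $v$.
\end{lemma}

\begin{proof}
By the uniqueness of prime decompositions and Theorem \ref{neumann}(1), we
may assume that $(n',T')=(n,T)$. The orientation-preserving mapping class
group of a connected sum is generated by the following maps \cite{Mc}:
diffeomorphisms of the irreducible summands, interchanges of diffeomorphic
summands, slides, twists along spheres, and spins of the summands
$S^1\times S^2$. Slides act on each $\pi_1(Y_{T_j})$ by a conjugation.
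Hence the last three kinds of maps fix each $H_1(Y_{T_j})$ pointwise. To
the first two kinds we apply Theorem \ref{neumann}(3).
\end{proof}

\subsection{The core of an affine surface}\label{core}

A \emph{completion} of an affine surface $V$ is a projective surface $X$
with a normal crossings divisor $D$ such that $V=X\setminus D$. The divisor
$D$ is connected and is the support of an effective ample divisor
\cite{Go}. Let $P_D$ be a regular neighborhood of $D$, and let
$Y_D:=\partial P_D$. The \emph{core} of $V$ is the compact manifold
$W:=X\setminus\operatorname{int}P_D$. Up to diffeomorphism it does not
depend on the completion. One has $\partial W=\overline{Y_D}$ and
$V\cong\operatorname{int}W$.

Suppose that $y\in H_2(W,\partial W)$ has torsion boundary. Then some
multiple $ry$, with $r>0$, comes from a class $\hat y\in H_2(W)$, and we
define
$$y^2:=\hat y^2/r^2\in\Q.$$

We use the following result of Turaev \cite{Tu} and Kwasik and Schultz
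\cite{KS}: \emph{the homotopy equivalence induced by a topological
h-cobordism between closed oriented geometric 3-manifolds is simple, and
is homotopic to a diffeomorphism}. Connected sums of graph manifolds are
geometric in their sense.

\begin{lemma}\label{ends}
Let $V$ and $V'$ be affine surfaces with cores $W$ and $W'$. Suppose that
there is an orientation-preserving homeomorphism $V'\to V$. Then there are
an orientation-preserving diffeomorphism $f:\partial W'\to\partial W$ and
an isomorphism
$$\alpha:H_2(W',\partial W')\to H_2(W,\partial W)$$
such that $\partial\alpha=f_*\partial$ and $\alpha(y)^2=y^2$ whenever
$\partial y$ is torsion. If instead the homeomorphism reverses the
orientations, then $\partial W'\cong\overline{\partial W}$.
\end{lemma}

\begin{proof}
Identify $V'$ with $V$. Enlarging the cores by collars, we get compact
submanifolds $W_0\subset W'\subset W\subset W'_1$, each in the interior of
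the next. Here $W_0$ and $W$ are cores of $V$, and $W'$ and $W'_1$ are
cores of $V'$. The closures of their complements form a chain of three
inclusions. The composition of any two consecutive ones is a homotopy
equivalence, so all three are homotopy equivalences.

Let $Z:=W\setminus\operatorname{int}W'$. The closure of $V\setminus W'$
deformation retracts onto $\partial W'$, and also onto $Z$. The closure of
$V\setminus W$ deformation retracts onto $\partial W$. Therefore $Z$ is a
topological h-cobordism. The result just quoted gives $f$, and also the
last assertion. Define $\alpha$ as the composition
$$H_2(W',\partial W')\simeq H_2(W,Z)\simeq H_2(W,\partial W).$$
It is compatible with the boundary maps to $H_1(Z)$ and with the isometry
$H_2(W')\to H_2(W)$ induced by the inclusion.
\end{proof}

\subsection{Singular fibers of rulings}\label{fibers}

The following facts are classical (see \cite{Mi}). A singular fiber of a
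$\PP^1$-fibration of a projective surface is a tree of smooth rational
curves. Each proper subset of its components is negative definite. It
contains a $(-1)$-curve, and each of its $(-1)$-curves meets at most two
other components. If a $(-1)$-curve has multiplicity one in the fiber,
then it meets only one other component, and the fiber contains a second
$(-1)$-curve.

A \emph{fiber tree} is a weighted tree which blows down to one vertex of
weight $0$. The fiber trees are the dual graphs of fibers, so their
vertices have well-defined multiplicities. The 3-manifold associated with
a fiber tree is $S^1\times S^2$.

\section{The completions of affine ruled surfaces}

We now attach a feathered forest to an affine surface with a fiber at
infinity, and we build the core of the surface from this forest.

\subsection{Standard completions, following Flenner, Kaliman and
Zaidenberg}\label{standard}

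Let $(X,D)$ be a completion. Remove from the dual graph of $D$ the vertices
of valency at least $3$ and those of positive genus. The components of
what remains are the \emph{segments}. A segment is \emph{outer} if it
contains an end of the graph.

By \cite[Section 1]{FKZ}, every affine surface has a \emph{standard}
completion. In it, the weights of each non-circular segment are
\begin{equation}\label{segments}
(0),\quad(0,0),\quad(0,0,0),\quad(w_1,\dots,w_r)\quad\text{or}\quad
(0,0,w_1,\dots,w_r),
\end{equation}
with all $w_i\leq-2$. Moreover, if an outer segment contains a $0$-curve,
then some end of the graph is a $0$-curve. The surface is affine ruled if
and only if some end of the graph is a $0$-curve \cite[Remarks 1.7]{FKZ}.

\begin{lemma}\label{dichotomy}
If an affine surface is not affine ruled, then $Y_D$ is irreducible and is
not $S^3$.
\end{lemma}

\begin{proof}
Take a standard completion. All the weights of its outer segments are at
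most $-2$. Since $D$ is not negative definite, it is not a chain of
rational curves. If it is a cycle of rational curves, then $Y_D$ is a
torus bundle over the circle.

In the remaining case, each vertex outside the segments defines a Seifert
manifold with orientable base. It has a singular fiber for each adjacent
outer segment and a boundary torus for each other edge. Either the base has
positive genus, or there are at least three singular fibers and boundary
tori in total. Such a manifold is irreducible, is not simply connected, and
has incompressible boundary. One obtains $Y_D$ by gluing these manifolds
along their boundary tori, and the lemma follows.
\end{proof}

\subsection{Adapted completions and their feathers}\label{adapted}

\begin{definition}
A completion $(X,D)$, endowed with a $\PP^1$-fibration of $X$, is
\emph{adapted} if it is of one of the following two types.

\emph{Type I.} The divisor $D$ consists of a section $S$, of $a\geq1$
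smooth fibers, and of curves of self-intersection at most $-2$ contained in
singular fibers. We denote by $F$ one of these smooth fibers. The
\emph{forest} $T$ of the completion is the dual graph of the curves of $D$
contained in singular fibers. If $S$ has genus $g$, we set $n:=2g+a-1$.

\emph{Type II.} The divisor $D$ is a tree of rational curves. It contains a
smooth fiber $F$, which meets exactly two other components $S$ and $S'$.
The \emph{forest} $T$ is the tree obtained from the dual graph of $D$ by
replacing the chain $S,F,S'$ with one vertex $c$ of weight $S^2+S'^2$. We
set $n:=0$.
\end{definition}

Every affine ruling extends to a completion of type I (see
\cite[Lemma 1.6]{FKZ}). In this case $T$ has one component for each
singular fiber, and each component is reduced and negative definite. Its
\emph{root} is the curve which meets $S$.

Neumann's operations of splitting and of $0$-chain absorption \cite{Ne}
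give, in type I and in type II respectively,
\begin{equation}\label{boundary}
Y_D\cong Y(n,T).
\end{equation}
They take the framed meridians of the curves which contribute to $T$ to
framed meridians of the corresponding vertices. In type II, the
orientations of the meridians are reversed for $S'$ and for the curves
lying beyond it.

We next contract $X$ to a $\PP^1$-bundle:
$$X=X_N\to X_{N-1}\to\cdots\to X_0.$$
At each step we contract a $(-1)$-curve of a fiber. In type I we choose one
which does not meet $S$. In type II we choose one which does not meet both
$S$ and $S'$. By subsection \ref{fibers}, this is possible, and the image
$D_i\subset X_i$ of $D$ has simple normal crossings. In type II the two
sections remain disjoint.

Let $x_i\in X_{i-1}$ be the center of the $i$-th blow-up, and let
$E_i\subset X_i$ be its exceptional curve. Since $V$ contains no complete
curve, $x_i$ belongs to $D_{i-1}$.

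\begin{definition}
The $i$-th blow-up is a \emph{feather} if $E_i\not\subset D_i$ and $x_i$ is
a smooth point of $D_{i-1}$. Its \emph{mother} is the component of $D$
whose image is the component of $D_{i-1}$ through $x_i$. For a vertex $v$
of $T$, let $k(v)$ be the number of feathers with mother $v$. In type II,
$k(c)$ counts the feathers with mother $S$ or $S'$. The pair $(T,k)$ is the
\emph{feathered forest} of the completion. We denote by $T^k$ the forest
obtained by adding $k(v)$ to the weight of each vertex $v$.
\end{definition}

In type I, the notion of mother and the following lemma are those of
\cite{FKZ}.

\begin{lemma}\label{generic}
The pair $(X,D)$ can be deformed, keeping its weighted dual graph, to a
completion of an affine surface with the following property. The feathers
are disjoint $(-1)$-curves, and each of them meets $D$ transversally at one
point, situated on its mother. The deformation does not change the core.
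\end{lemma}

\begin{proof}
Repeat the construction of $(X,D)$ from $(X_0,D_0)$ with variable centers.
If $x_i$ is a node of $D_{i-1}$, take the corresponding node. Otherwise let
$x_i$ vary among the smooth points of $D_{i-1}$ on the corresponding
component. Include $E_i$ in $D_i$ exactly when it was included originally.

This gives a smooth projective family with a relative normal crossings
divisor, over an irreducible base. All its members are diffeomorphic as
pairs. The general member has an affine complement, because $D$ supports an
ample divisor and ampleness is an open condition. For a general member, no
center lies on an earlier exceptional curve which was not included in the
boundary. Such a member has the required property.
\end{proof}

In type I each $D_i$ is a connected tree. Hence every blow-up with
$E_i\not\subset D_i$ is a feather. After we apply Lemma \ref{generic} and
contract the feathers, the components of $T$ become full fibers.
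Therefore, \emph{in type I, the components of $T^k$ are fiber trees}.

Conversely, start with a forest $T$ with weights at most $-2$, and with a
function $k\geq0$ such that the components of $T^k$ are fiber trees. Choose
$g\geq0$, $a\geq1$, and a vertex of multiplicity one in each component.
These data come from a completion of type I with the chosen vertices as
roots. Indeed, realize the fiber trees on a ruled surface, with a section
meeting the roots, and blow up $k(v)$ general points of each curve $v$. The
resulting divisor $D$ is connected, is not negative semidefinite, and meets
every curve. Hence it supports an ample divisor.

\subsection{A handle decomposition of the core}\label{handles}

Let $(T,k)$ be a feathered forest with $b$ components, and suppose that the
components of $T^k$ are fiber trees. Then $Y(n,T^k)$ is a connected sum of
$n+b$ copies of $S^1\times S^2$. Identify $\overline{Y(n,T^k)}$ with the
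boundary of a 1-handlebody. For each vertex $v$, attach 2-handles along
$k(v)$ distinct meridians of $v$, with their framing decreased by $1$. We
denote the result by $W(n,T,k)$.

Every diffeomorphism of the boundary of a 1-handlebody extends to its
interior, by the theorem of Laudenbach and Po\'enaru \cite{LP}. Hence
$W(n,T,k)$ depends only on $n$ and on the isomorphism class of $(T,k)$.
When $n=0$ and $T$ is a chain, this is the construction of \cite{Li}.

\begin{proposition}\label{model}
Let $(X,D)$ be an adapted completion such that the components of $T^k$ are
fiber trees. Then its core satisfies $W\cong W(n,T,k)$. Moreover, the
affine surface obtained in Lemma \ref{generic} has an affine ruled Zariski
open subset.
\end{proposition}

\begin{proof}
Apply Lemma \ref{generic} and contract the feathers. We get a pair
$(X^\flat,D^\flat)$. The surface $V^\flat:=X^\flat\setminus D^\flat$ is the
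complement of the feathers in a smooth affine surface, so it is affine. By
\eqref{boundary}, applied to the modified weights,
$$Y_{D^\flat}\cong Y(n,T^k)\cong\#^{n+b}(S^1\times S^2).$$
By Lemma \ref{dichotomy}, $V^\flat$ is affine ruled. By \eqref{boundary}
and Theorem \ref{neumann}(1), a completion of type I of $V^\flat$ has an
empty forest. Thus $V^\flat$ is a bundle of affine lines over an affine
curve, and its core $W^\flat$ is a 1-handlebody.

Blow up a smooth point of the boundary divisor and pass to the strict
transform of the divisor. This attaches a 2-handle to the core along the
meridian over that point, with its framing decreased by $1$. Hence $W$ is
obtained from $W^\flat$ by the attachments which define $W(n,T,k)$.
\end{proof}

\section{From an affine surface to its feathered forest}

Here we prove Theorems \ref{class} and \ref{rigid}. The end of the surface
determines the forest $T$. We recover the function $k$ by gluing the cap
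$P_D$ to the core and counting classes of square $-1$, as in \cite{Li} and
\cite{NPP}. The intersection form of $X$ is indefinite, but the fiber at
infinity allows us to split off its indefinite part.

\subsection{Closing the boundary of the core}

Let $(X,D)$ be an adapted completion whose forest $T$ is negative definite.
The classes $F$ and $S$ span a unimodular sublattice $U$ of $H_2(X)$. Set
$$\Lambda:=U^\perp\simeq F^\perp/\Z F.$$
The total transforms of $E_1,\dots,E_N$ define a basis $e_1,\dots,e_N$ of
$\Lambda$, with $e_i\cdot e_j=-\delta_{ij}$.

To each vertex $v$ of $T$ we associate a class $t_v\in F^\perp/\Z F$. In
type I it is the class of the curve $C_v$ which corresponds to $v$. In type
II we take $t_c=S-S'$, and otherwise $t_v=C_v$ or $t_v=-C_v$, according to
whether $C_v$ lies on the side of $S$ or of $S'$. In both types, the
intersection matrix of the $t_v$ is that of $T$.

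\begin{lemma}\label{units}
For each vertex $v$, there are exactly $k(v)$ classes $e\in\Lambda$ such
that $e^2=-1$ and $e\cdot t_w=\delta_{vw}$ for all $w$.
\end{lemma}

\begin{proof}
The classes of square $-1$ in $\Lambda$ are the $\pm e_i$. Let $C$ be a
component of $D$. Its intersection number with the total transform of $E_i$
is $-1$ if $C$ is the strict transform of $E_i$. It is $+1$ if the image of
$C$ in $X_{i-1}$ is a curve through $x_i$. It is $0$ otherwise.

No center lies on a smooth fiber contained in $D$. In type I no center lies
on $S$, and in type II no center lies on both $S$ and $S'$. Hence the
nonzero numbers above, up to sign, are exactly the nonzero entries of the
vector $(e_i\cdot t_w)_w$.

Recall that $x_i\in D_{i-1}$. If $E_i\subset D_i$, or if $x_i$ is a node of
$D_{i-1}$, this vector has at least two nonzero entries. If the blow-up is
a feather, it has one nonzero entry, equal to $\pm1$ and located at the
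mother. In that case exactly one of $\pm e_i$ has this entry equal to $1$.
\end{proof}

\begin{proposition}\label{formula}
For each vertex $v$ of $T$,
$$k(v)=\#\{\,y\in H_2(W,\partial W)\ :\ \partial y=m_v,\ \
y^2=-1-(v^*)^2\,\}.$$
The same formula holds with $-m_v$ in place of $m_v$.
\end{proposition}

\begin{proof}
The two counts are exchanged by $y\mapsto-y$. Consider the exact sequence
$$H_2(Y_D)\to H_2(X)\to H_2(P_D,Y_D)\oplus H_2(W,Y_D)\to H_1(Y_D).$$
A class in the image of the first map has square zero, and it is orthogonal
to an ample divisor supported on $D$. It is also a combination of
components of $D$. By the Hodge index theorem it vanishes, since $H_2(X)$
has no torsion. Thus the classes $e\in H_2(X)$ correspond bijectively to
the pairs $(x,y)$ with $\partial x+\partial y=0$.

The class $x$ is the list of intersection numbers of $e$ with the
components of $D$. Its boundary is the corresponding combination of
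meridians. The class $e$ belongs to $\Lambda$ if and only if $x$ vanishes
on $S$ and on the smooth fibers contained in $D$. Such lists $x$ are
identified with the elements of $L_T^*$ by evaluation on the $t_w$. With
this identification, \eqref{boundary} gives $\partial x=\sum_w x(t_w)m_w$.

For $e\in\Lambda$, write $e=e_D+e_W$ over $\Q$, with $e_D$ in the span of
the components of $D$ and $e_W$ orthogonal to it. This is possible because
that span contains an ample class, hence is nondegenerate. The class $e_W$
comes from $H_2(W;\Q)$ and maps to $y$, so $e_W^2=y^2$. The class $e_D$ is
orthogonal to $U$, so it is a combination of the $t_w$. Since
$e_D\cdot t_w=x(t_w)$ for all $w$, we have $e_D^2=x^2$. Therefore
$$e^2=x^2+y^2.$$
Consequently, the classes counted in Lemma \ref{units} correspond to the
pairs $(v^*,y)$ with $\partial y=-m_v$ and $(v^*)^2+y^2=-1$.
\end{proof}

\begin{proposition}\label{invariance}
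Let $V$ and $V'$ have adapted completions whose forests consist of reduced
negative definite trees. If there is an orientation-preserving
homeomorphism $V'\to V$, then $n=n'$ and the feathered forests $(T,k)$ and
$(T',k')$ are isomorphic.
\end{proposition}

\begin{proof}
Take $f$ and $\alpha$ from Lemma \ref{ends}. By \eqref{boundary} and Lemma
\ref{sums}, we have $n=n'$, and there is an isomorphism $\iota:T'\to T$
with $f_*m_v=\pm m_{\iota(v)}$. It satisfies $(v^*)^2=(\iota(v)^*)^2$.
Hence $\alpha$ restricts to a bijection between the sets which compute
$k'(v)$ and $k(\iota(v))$ in Proposition \ref{formula}.
\end{proof}

\subsection{The classification of affine ruled surfaces}

For an affine ruled surface we take $n$, $T$ and $k$ from a completion of
type I. By Proposition \ref{model}, its core has only handles of index at
most $2$, and it is a boundary connected sum of $n$ copies of
$S^1\times B^3$ and of the manifolds $W(0,T_j,k)$. The latter have
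$b_1=0$, since their boundaries are rational homology spheres. Thus
$n=b_1(V)$.

\begin{lemma}\label{reverse}
If two affine ruled surfaces are related by an orientation-reversing
homeomorphism, then both have an empty forest.
\end{lemma}

\begin{proof}
By Lemma \ref{ends}, $Y(n',T')\cong\overline{Y(n,T)}$. Suppose that one
forest is not empty. Then $Y_{T'_i}\cong\overline{Y_{T_j}}$ for some
components $T_j$ and $T'_i$. By Theorem \ref{neumann}(2), both are chains.
For a chain with weights $-b_1,\dots,-b_r$, put $I:=\sum(b_l-3)$. The two
chains describe opposite lens spaces, so Riemenschneider's point rule
\cite{Ri} gives
$$I(T_j)+I(T'_i)=-2.$$

Let $|k_j|\geq1$ be the number of feathers of $T_j$. The intersection form
of $V$ is negative semidefinite, of rank $\sum_j(|k_j|-1)$, and likewise
for $V'$. As the homeomorphism changes its sign, every component of $T$ and
of $T'$ has exactly one feather.

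The chain $(0)$ has $I=-3$, and a blow-up which takes a chain to a chain
does not increase $I$. Therefore $I(T_j)=I(T_j^k)+1\leq-2$. In the same way
$I(T'_i)\leq-2$, which is a contradiction.
\end{proof}

\begin{theorem}\label{class}
For two affine ruled surfaces $V$ and $V'$, the following are equivalent:
\begin{enumerate}
\item $V$ and $V'$ are homeomorphic;
\item $V$ and $V'$ are orientation-preserving diffeomorphic;
\item their cores are orientation-preserving diffeomorphic;
\item $b_1(V)=b_1(V')$, and their feathered forests are isomorphic as
unrooted forests.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{model} shows that (4) implies (3). Clearly (3) implies
(2), and (2) implies (1). Finally, (1) implies (4) by Proposition
\ref{invariance} and Lemma \ref{reverse}.
\end{proof}

\subsection{Affine surfaces homeomorphic to a ruled one}

\begin{theorem}\label{rigid}
Let $V$ be an affine ruled surface and let $V'$ be any affine surface.
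Suppose that there is an orientation-preserving homeomorphism $V'\to V$.
Then $V'\cong V$, and $V'$ has logarithmic Kodaira dimension $-\infty$.
Moreover, $V'$ is affine ruled, except possibly when $b_1(V)=0$ and the
forest of $V$ is a single tree which is not a chain.
\end{theorem}

\begin{proof}
By Theorem \ref{class}, we may assume that $V'$ is not affine ruled. Let
$(X',D')$ be a standard completion of $V'$. By Lemma \ref{ends},
$Y_{D'}\cong Y(n,T)$. By Lemma \ref{dichotomy}, $n=0$ and $T$ is a single
tree. Thus $Y_{D'}$ is a rational homology sphere, so $D'$ is a tree of
smooth rational curves.

The dual graph of $D'$ is not reduced. Otherwise it would be isomorphic to
$T$ by Theorem \ref{neumann}(1), and so it would be negative definite.
Hence some segment contains a $0$-curve, and this segment is not outer. By
\eqref{segments}, it begins with a $0$-curve $F$. One neighbor $S$ of $F$
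has valency at least $3$, and the other neighbor $S'$ has valency at
least $2$.

The curve $F$ is a fiber of a $\PP^1$-fibration of $X'$, which makes
$(X',D')$ an adapted completion of type II. All the components of $D'$
other than $S$ and $S'$ lie in fibers. The divisor $D'$ contains no full
fiber other than $F$, since it has no cycle. Therefore all its components
other than $S$, $F$ and $S'$ have negative self-intersection. By
\eqref{segments}, those of valency at most $2$ have weight at most $-2$.
The vertex $c$ of the forest $T'$ has valency at least $3$. So $T'$ is
reduced and is not a chain. By \eqref{boundary} and Theorem
\ref{neumann}(1), it is isomorphic to $T$. In particular it is negative
definite, and the last assertion of the theorem is proved.

Proposition \ref{invariance} now shows that $(T',k')$ is isomorphic to
$(T,k)$. Hence $T'^{\,k'}$ is a fiber tree, and Proposition \ref{model}
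gives
$$W'\cong W(0,T,k)\cong W.$$
By the same proposition, $(X',D')$ deforms to a completion of a surface
which has an affine ruled open subset. That surface has logarithmic Kodaira
dimension $-\infty$. So does $V'$, because the logarithmic Kodaira
dimension of a surface is invariant under deformations of the pair
$(X',D')$ \cite{Ka}.
\end{proof}

\subsection{Consequences for the number of deformation classes}

Two affine surfaces are \emph{deformation equivalent} if they are joined by
a chain of families, with connected bases, which can be completed by
relative normal crossings divisors. In our notation, the main theorem of
\cite{FKZ} reads as follows. \emph{Two affine ruled surfaces are
deformation equivalent if and only if they have the same $g$, the same $a$
and isomorphic rooted feathered forests, with one exception. If $n=0$ and
$T$ is a single chain rooted at one end, the root may also be moved to the
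other end.}

For a feathered tree $\tau$, let $\rho(\tau)$ be the number of orbits of
its automorphism group on the vertices of multiplicity one.

\begin{corollary}\label{count}
Let $V$ be an affine ruled surface with $b_1(V)=n$. Suppose that its
feathered forest contains $s_\tau$ copies of the feathered tree $\tau$.
Then the number of deformation classes of affine ruled surfaces
homeomorphic, or equivalently diffeomorphic, to $V$ is
$$\Big(\Big\lfloor\frac n2\Big\rfloor+1\Big)
\prod_\tau\binom{s_\tau+\rho(\tau)-1}{s_\tau}.$$
There is one exception. If $n=0$ and the forest is a single chain $\tau$
whose ends lie in different orbits, the number is $\rho(\tau)-1$.
\end{corollary}

\begin{proof}
By Theorem \ref{class}, we have to choose $g\geq0$ and $a\geq1$ with
$2g+a-1=n$, and a root in each component, up to isomorphism. All the
choices are realized, by subsection \ref{adapted}. The two ends of a fiber
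tree which is a chain have multiplicity one, which accounts for the
exception.
\end{proof}

\subsection{Two examples}

Let $m\geq3$. Take for $T$ a chain of $m-1$ vertices of weight $-2$, with
one feather at each end. All the vertices of $T^k$ have multiplicity one,
so $\rho=\lfloor m/2\rfloor$. Take $n=0$. A root at an end gives the
complement of an ample section of square $m$ in a Hirzebruch surface. This
is diffeomorphic to the total space of $\mathcal O_{\PP^1}(-m)$. When
$m=2d$, the middle root gives the Danielewski surface $x^dy=z^2-1$. By
Theorem \ref{rigid} and Corollary \ref{count}, the affine surfaces which
are orientation-preserving homeomorphic to this total space are all
diffeomorphic to it, and they form exactly $\lfloor m/2\rfloor$ deformation
classes.

The exceptional case of Theorem \ref{rigid} does occur. In
$\PP^1\times\PP^1$, take two disjoint sections $S,S'$ and five fibers
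$F,C_1,\dots,C_4$. Blow up the points $C_1\cap S'$, $C_2\cap S'$,
$C_3\cap S$ and $C_4\cap S$, and one general point of each $C_i$. Let $D'$
be the strict transform of the seven curves. Its complement $V'$ is affine.
The completion is standard and no end of its graph is a $0$-curve, so $V'$
is not affine ruled. The completion is also adapted, of type II. Its forest
is a star with center of weight $-4$ and four leaves of weight $-2$, each
leaf having one feather. This is the feathered forest of the affine ruled
surface $x^2y=z^4-1$. By Proposition \ref{model}, the two surfaces are
diffeomorphic.

\begin{thebibliography}{NPP}

\bibitem[BP]{BP} M. Beke, O. Plamenevskaya, \emph{Planar multilinks and
rational singularities}, arXiv:2605.18994.

\bibitem[Fi]{Fi} K.-H. Fieseler, \emph{On complex affine surfaces with
$\C^+$-action}, Comment. Math. Helv. \textbf{69} (1994), 5--27.

\bibitem[FKZ]{FKZ} H. Flenner, S. Kaliman, M. Zaidenberg, \emph{Deformation
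equivalence of affine ruled surfaces}, arXiv:1305.5366.

\bibitem[FM]{FM} R. Friedman, J. Morgan, \emph{Algebraic surfaces and
4-manifolds: some conjectures and speculations}, Bull. Amer. Math. Soc.
\textbf{18} (1988), 1--19.

\bibitem[Go]{Go} J. E. Goodman, \emph{Affine open subsets of algebraic
varieties and ample divisors}, Ann. of Math. \textbf{89} (1969), 160--183.

\bibitem[Ka]{Ka} Y. Kawamata, \emph{On the classification of non-complete
algebraic surfaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979,
215--232.

\bibitem[KS]{KS} S. Kwasik, R. Schultz, \emph{Vanishing of Whitehead
torsion in dimension four}, Topology \textbf{31} (1992), 735--756.

\bibitem[LP]{LP} F. Laudenbach, V. Po\'enaru, \emph{A note on
4-dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972),
337--344.

\bibitem[Li]{Li} P. Lisca, \emph{On symplectic fillings of lens spaces},
Trans. Amer. Math. Soc. \textbf{360} (2008), 765--799.

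\bibitem[Ma]{Ma} M. Manetti, \emph{On the moduli space of diffeomorphic
algebraic surfaces}, Invent. Math. \textbf{143} (2001), 29--76.

\bibitem[Mc]{Mc} D. McCullough, \emph{Mappings of reducible 3-manifolds},
Banach Center Publ. \textbf{18} (1986), 61--76.

\bibitem[Mi]{Mi} M. Miyanishi, \emph{Open algebraic surfaces}, CRM
Monograph Series \textbf{12}, Amer. Math. Soc., 2001.

\bibitem[NPP]{NPP} A. N\'emethi, P. Popescu-Pampu, \emph{On the Milnor
fibers of sandwiched singularities}, Int. Math. Res. Not. (2010),
1041--1061.

\bibitem[Ne]{Ne} W. Neumann, \emph{A calculus for plumbing applied to the
topology of complex surface singularities and degenerating complex
curves}, Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

\bibitem[PP]{PP} P. Popescu-Pampu, \emph{The geometry of continued
fractions and the topology of surface singularities}, Adv. Stud. Pure
Math. \textbf{46} (2007), 119--195.

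\bibitem[Ra]{Ra} C. P. Ramanujam, \emph{A topological characterisation of
the affine plane as an algebraic variety}, Ann. of Math. \textbf{94}
(1971), 69--88.

\bibitem[Ri]{Ri} O. Riemenschneider, \emph{Deformationen von
Quotientensingularit\"aten (nach zyklischen Gruppen)}, Math. Ann.
\textbf{209} (1974), 211--248.

\bibitem[Tu]{Tu} V. Turaev, \emph{Towards the topological classification of
geometric 3-manifolds}, Lecture Notes in Math. \textbf{1346}, Springer,
1988, 291--323.

\end{thebibliography}
\end{document}
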